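\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\begin{document}

\title{Scalar curvature along generic Ebin geodesics in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a closed manifold of dimension $n\geq 4$, the scalar curvature tends uniformly to $-\infty$ along a generic Ebin geodesic of metrics with fixed volume density. This settles the case $n=4$, left open by B\"ohm, Buttsworth and Clarke. We also show that the exceptional directions have codimension exactly $n(n-3)/2$ for every $n\geq 3$, and we answer a question of the same authors by deriving integrability conditions for geodesics along which the scalar curvature tends to $+\infty$.
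\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}

Let $(M,g_0)$ be a closed Riemannian manifold of dimension $n\geq 2$. The metrics on $M$ with the same volume density as $g_0$ are the sections of a bundle with fibre $\mathrm{SL}(n,\R)/\mathrm{SO}(n)$. Integrating the symmetric metric of the fibre over $M$ gives the $L^2$- or \textit{Ebin metric} on this space of sections, see Ebin \cite{Ebin} and Freed and Groisser \cite{FG}. Its geodesics are computed pointwise, and those issuing from $g_0$ are
\[
g_t=g_0(e^{tH}\,\cdot\,,\,\cdot\,),
\]
where $H$ is a smooth section of the bundle $\Sym_0(TM)$ of traceless $g_0$-symmetric endomorphisms. We call $H$ a \textit{direction}. We write $R_t$ for the scalar curvature of $g_t$ and $\lambda_1(x)$ for the smallest eigenvalue of $H(x)$.

For $n\geq 3$, metrics of negative scalar curvature exist on $M$ by Aubin \cite{Aubin}. B\"ohm, Buttsworth and Clarke \cite[Theorem 1]{BBC} discovered that for $n\geq 5$ a generic geodesic leads to them: for an open and dense set of directions, $R_t\to-\infty$ uniformly on $M$ as $t\to\infty$. This is impossible for $n=2$ by the Gauss--Bonnet theorem, and they showed that it also fails for $n=3$. They describe the remaining case $n=4$ as ``wide open''. Our first result settles it.

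\begin{introthm}\label{main}
Let $(M,g_0)$ be a closed Riemannian manifold of dimension $n\geq 4$. There is a set $\mathcal Y$ of directions, open in the $C^1$-topology and dense in the $C^\infty$-topology, such that every $H\in\mathcal Y$ has $\lambda_1<0$ everywhere and admits constants $\kappa,T>0$ with
\begin{equation}\label{rate}
R_t\leq-\kappa\,t^2e^{-t\lambda_1}\quad\text{on $M$, for all }t\geq T.
\end{equation}
In particular, $R_t\to-\infty$ uniformly and exponentially fast.
\end{introthm}

The proof treats all $n\geq 4$ at once, and it measures the size of the exceptional set in every dimension. For a nonempty closed manifold $P$, a \textit{family of directions} $(H_s)_{s\in P}$ is one that depends smoothly on $(x,s)\in M\times P$. The space of families carries the $C^\infty$-topology.

\begin{introthm}\label{families}
Let $n\geq 3$ and $d=\dim P$.
\begin{enumerate}
\item If $d<n(n-3)/2$, there is an open and dense set of families all of whose members satisfy the conclusions of Theorem~\ref{main}.
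\item If $d\geq n(n-3)/2$, there is a nonempty open set of families each of which has a member with $R_t(x)\to+\infty$ at some point $x\in M$.
\end{enumerate}
\end{introthm}

In this sense the exceptional directions have codimension exactly $n(n-3)/2$, which equals two for four-manifolds. The case $n=3$, $d=0$ recovers the failure of density found in \cite{BBC}.

There are also geodesics along which $R_t\to+\infty$ uniformly. They arise, for instance, by shrinking the fibres of a Riemannian submersion whose fibres have positive scalar curvature. B\"ohm, Buttsworth and Clarke asked whether this behaviour imposes integrability conditions on $H$ \cite[Question 1]{BBC}. We show that a much weaker assumption already does.

Let $M^\circ$ be the set of points at which $H\neq 0$ and near which the number of distinct eigenvalues of $H$ is constant. This number is bounded and lower semicontinuous, so $M^\circ$ is open and dense in $\{H\neq0\}$. On each component of $M^\circ$, the eigenvalues $\lambda_1<\dots<\lambda_m$ and the eigenbundles $E_1,\dots,E_m$ are smooth.

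\begin{introthm}\label{integrability}
Suppose that there is no $x\in M^\circ$ with $R_t(x)\to-\infty$. Then the following hold on $M^\circ$.
\begin{enumerate}
\item At each point, the bracket of a section of $E_a$ and a section of $E_b$ lies in the sum of those $E_c$ with $\lambda_c\leq\lambda_a+\lambda_b-\lambda_1$. In particular, $E_1$ is tangent to a foliation.
\item All eigenvalues of $H$ are constant along the leaves of this foliation.
\item Let $F$ be a leaf, with the metric induced by $g_0$ and scalar curvature $R^F$. Then
\[
\int_F\big(4|\nabla\varphi|^2+R^F\varphi^2\big)\geq 0\quad\text{for all }\varphi\in C_c^\infty(F).
\]
\end{enumerate}
\end{introthm}

If $R_t\to+\infty$ everywhere, then $H$ cannot vanish on an open set, so these conclusions hold on an open and dense subset of $M$. Example~\ref{heisenberg} shows that the inequality in (1) cannot be improved.

\subsection{General strategy}

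Suppose for the moment that $H$ has simple eigenvalues $\lambda_1<\dots<\lambda_n$, with an orthonormal eigenframe $e_1,\dots,e_n$. Then $R_t$ contains the nonpositive terms
\[
-\tfrac12\,e^{t(\lambda_k-\lambda_j-\lambda_1)}\,g_0([e_1,e_j],e_k)^2,\qquad 1<j<k,
\]
and any one of them that is nonzero outgrows all positive terms. This is the mechanism used in \cite{BBC}, following the homogeneous case studied by B\"ohm, Wang and Ziller \cite{BWZ}. For $n=4$ there are only three such terms, so general position cannot prevent them from vanishing simultaneously.

We therefore go down to the order $e^{-t\lambda_1}$, where positive terms first appear. The coefficient of $e^{-t\lambda_1}$ is a quadratic polynomial in $t$, and its leading coefficient is a negative definite form in the derivatives $e_1(\lambda_j)$. This supplies $n-1$ further quantities which have to vanish if $R_t$ is not to diverge to $-\infty$. The total is
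\[
\binom{n-1}{2}+(n-1)=\binom n2,
\]
which exceeds $n$ precisely when $n\geq 4$.

In general, multiple eigenvalues cannot be avoided. Near them the eigenframe is singular, and a gain of one power of $t$ leaves no room for errors of size $e^{\varepsilon t}$. In section~\ref{curvature} we deal with this by collecting the dangerous terms into a single negative square, and bounding that square through traces which can be computed exactly. This leads to a closed set of \textit{degenerate} $1$-jets outside of which \eqref{rate} holds locally. In section~\ref{jets} we show that this set has codimension at least $\binom n2$ for every pattern of multiplicities. The three theorems are proved in section~\ref{argument}.

\section{Preliminaries}

We write $\langle\cdot,\cdot\rangle=g_0$ and denote its Levi-Civita connection by $\nabla$. Since $\tr H=0$, all the metrics $g_t$ have the same volume density, and hence the same divergence operator $\Div$.

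\subsection{Scalar curvature in a frame}

The following formula is classical; compare \cite[Section 2.2]{BBC}. We derive it in the form we need.

\begin{lemma}\label{frame}
Let $X_1,\dots,X_n$ be a local orthonormal frame of a Riemannian metric, and write $[X_i,X_j]=\sum_kC_{ij}^kX_k$. The scalar curvature is
\[
R=-\frac14\sum_{i,j,k}(C_{ij}^k)^2+\sum_iQ_i,
\]
where
\[
Q_i=-\frac12\sum_{j,k}C_{ij}^kC_{ik}^j-2X_i(\Div X_i)-(\Div X_i)^2 .
\]
\end{lemma}

\begin{proof}
Let $\Gamma_{ijk}=-\Gamma_{ikj}$ be the $X_k$-component of the covariant derivative of $X_j$ along $X_i$. Then $\Div X_i=\sum_j\Gamma_{jij}$ and $C_{ij}^k=\Gamma_{ijk}+\Gamma_{jki}$. Put $G=\sum\Gamma_{ijk}^2$ and $G'=\sum\Gamma_{ijk}\Gamma_{jki}$. The definition of curvature gives
\begin{align*}
R&=\sum_{i,j}\big(X_i\Gamma_{jji}-X_j\Gamma_{iji}\big)+\sum_{i,j,k}\big(\Gamma_{jjk}\Gamma_{iki}-\Gamma_{ijk}\Gamma_{jki}-C_{ij}^k\Gamma_{kji}\big)\\
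&=-2\sum_iX_i(\Div X_i)-\sum_i(\Div X_i)^2+G'.
\end{align*}
Moreover $\sum(C_{ij}^k)^2=2G+2G'$ and $\sum C_{ij}^kC_{ik}^j=-G-3G'$. Solving for $G'$ proves the lemma.
\end{proof}

\subsection{Spectral bundles}\label{spectral}

Fix $p\in M$. Let $\mu_1<\dots<\mu_m$ be the distinct eigenvalues of $H(p)$, with multiplicities $n_1,\dots,n_m$. Integrating over small disjoint circles around the $\mu_a$, we obtain smooth orthogonal projections
\[
\Pi_a=\frac1{2\pi i}\oint(\zeta-H)^{-1}\,d\zeta
\]
near $p$. Their images $V_a$ are the \textit{spectral bundles at $p$}. They are $H$-invariant, they split $TM$ orthogonally near $p$, and $V_a(p)$ is the $\mu_a$-eigenspace of $H(p)$. The functions $\sigma_a=\tr(H\Pi_a)$ are smooth. For $c\notin\{a,b\}$, the expression
\[
B_{ab}^c(X,Y)=\Pi_c[X,Y]=\Pi_c\big((\nabla_X\Pi_b)Y-(\nabla_Y\Pi_a)X\big)
\]
defines a tensor $B_{ab}^c:V_a\times V_b\to V_c$.

An \textit{adapted frame} is a $g_0$-orthonormal frame $e_1,\dots,e_n$ obtained by listing frames of $V_1,\dots,V_m$ in this order. We let $I_a$ be the set of indices belonging to $V_a$.

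\begin{lemma}\label{derivatives}
Let $S=(\nabla H)_p$. For $c\notin\{a,b\}$ and $X\in V_a(p)$, $Y\in V_b(p)$, $Z\in V_c(p)$, we have
\[
\langle B_{ab}^c(X,Y),Z\rangle=\frac{\langle S_XY,Z\rangle}{\mu_b-\mu_c}-\frac{\langle S_YX,Z\rangle}{\mu_a-\mu_c}.
\]
Furthermore, $d\sigma_a(X)=\tr(S_X\Pi_a)$ for all $X\in T_pM$.
\end{lemma}

\begin{proof}
Extend $X,Y,Z$ to sections of $V_a,V_b,V_c$. Differentiating the identities $\langle HY,Z\rangle=0=\langle Y,Z\rangle$ at $p$ gives $\langle S_XY,Z\rangle=(\mu_b-\mu_c)\langle\nabla_XY,Z\rangle$. Exchanging the roles of $X$ and $Y$ yields the first formula. Differentiating $\Pi_a^2=\Pi_a$ gives $\Pi_b(\nabla_X\Pi_a)\Pi_b=0$ for all $b$. Hence $\tr(H\nabla_X\Pi_a)=0$, which is the second formula.
\end{proof}

\section{Curvature along a geodesic}\label{curvature}

\subsection{Nondegenerate points}

With the notation of section~\ref{spectral}, call a triple $(a,b,c)$ \textit{dominant} if
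\[
\mu_c-\mu_a-\mu_b>-\mu_1 .
\]
This implies $c>a$ and $c>b$. Every triple $(1,b,c)$ with $1\leq b<c$ is dominant.

\begin{definition}\label{degenerate}
A direction $H$ is \textbf{degenerate at $p$} if both of the following hold.
\begin{enumerate}
\item[(D1)] $B_{ab}^c(p)=0$ for every dominant triple $(a,b,c)$.
\item[(D2)] If $n_1=1$, then $d\sigma_a$ vanishes on $V_1(p)$ for every $a$.
\end{enumerate}
\end{definition}

If $H(p)=0$, both conditions are vacuous. Thus $\lambda_1(p)<0$ at every nondegenerate point.

\begin{theorem}\label{local}
If $H$ is not degenerate at $p$, there are a neighbourhood $U$ of $p$ and $\kappa,T>0$ such that $R_t\leq-\kappa t^2e^{-t\lambda_1}$ on $U$ for all $t\geq T$.
\end{theorem}

Steps (i) and (ii) below follow \cite[Section 2.3]{BBC}. Step (iii) is the one needed in dimension four.

\begin{proof}
(i) Let $\varepsilon>0$, to be chosen below. Take a relatively compact neighbourhood $U$ of $p$ and an adapted frame near $\overline U$, such that the spectrum of $H|_{V_a}$ lies in $(\mu_a-\varepsilon,\mu_a+\varepsilon)$ on $U$. All $O$-terms will be uniform on $U$ for $t\geq1$.

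The fields $X_i=e^{-tH/2}e_i$ form a $g_t$-orthonormal frame. In the frame $(e_i)$, the matrix of $H$ is block diagonal with blocks $H_a$, and that of $e^{-tH/2}$ has blocks $\Phi_a=e^{-tH_a/2}$. By Duhamel's formula
\[
d\Phi_a=-\frac t2\int_0^1e^{-stH_a/2}\,(dH_a)\,e^{-(1-s)tH_a/2}\,ds,
\]
the derivatives of $\Phi_a$ of order $r\leq2$ are $O(t^re^{-t(\mu_a-\varepsilon)/2})$. Put $\nu_i=\mu_a$ for $i\in I_a$. Then
\[
C_{ij}^k=\big\langle[X_i,X_j],e^{tH/2}e_k\big\rangle=O\big(t\,e^{t(\nu_k-\nu_i-\nu_j+3\varepsilon)/2}\big).
\]
In the product $C_{ij}^kC_{ik}^j$ the exponents $\nu_j$ and $\nu_k$ cancel. The divergence terms in $Q_i$ are $O(t^2e^{t(\varepsilon-\nu_i)})$. Therefore
\begin{equation}\label{Qbound}
Q_i=O\big(t^2e^{t(3\varepsilon-\nu_i)}\big).
\end{equation}

(ii) Suppose that (D1) fails for $(a,b,c)$, and let $\gamma=\mu_c-\mu_a-\mu_b+\mu_1>0$. Choose $\varepsilon<\gamma/6$, and shrink $U$ so that the Hilbert--Schmidt norm of $B_{ab}^c$ is at least some $\beta>0$ on $U$. Since $B_{ab}^c$ is a tensor,
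\[
\sum_{i\in I_a,\,j\in I_b,\,k\in I_c}(C_{ij}^k)^2=\big|\Phi_c^{-1}B_{ab}^c(\Phi_a\,\cdot\,,\Phi_b\,\cdot\,)\big|^2\geq\beta^2e^{t(\gamma-\mu_1-3\varepsilon)}.
\]
By Lemma~\ref{frame} and \eqref{Qbound},
\[
R_t\leq-\tfrac14\beta^2e^{t(\gamma-\mu_1-3\varepsilon)}+O\big(t^2e^{t(3\varepsilon-\mu_1)}\big).
\]
As $\gamma>6\varepsilon$ and $e^{-t\lambda_1}\leq e^{t(\varepsilon-\mu_1)}$ on $U$, the claim follows in this case.

(iii) Suppose that (D2) fails, and choose $\varepsilon<(\mu_2-\mu_1)/4$. Now $n_1=1$, the function $\lambda_1=\sigma_1$ is smooth on $U$, and $X_1=e^{-t\lambda_1/2}e_1$. Since $\lambda_1<\mu_1+\varepsilon$, the bound \eqref{Qbound} gives $Q_i=O(e^{-t\lambda_1})$ for $i\geq2$.

Let $\Theta$ be the matrix with entries $\Theta_{kj}=C_{1j}^k$, where $j,k\geq2$. Then
\[
\sum_{i,j,k}(C_{ij}^k)^2\geq2|\Theta|^2,\qquad\sum_{j,k}C_{1j}^kC_{1k}^j=\tr(\Theta^2).
\]
The symmetric part $\Theta^{\mathrm s}$ of $\Theta$ satisfies $|\Theta|^2+\tr(\Theta^2)=2|\Theta^{\mathrm s}|^2$. Hence Lemma~\ref{frame} gives
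\begin{equation}\label{square}
R_t\leq-|\Theta^{\mathrm s}|^2-2X_1(\Div X_1)-(\Div X_1)^2+O(e^{-t\lambda_1}).
\end{equation}
From $\Div X_1=e^{-t\lambda_1/2}\big(\Div e_1-\frac t2e_1(\sigma_1)\big)$ we obtain
\begin{equation}\label{divterms}
-2X_1(\Div X_1)-(\Div X_1)^2=e^{-t\lambda_1}\Big(-\frac34t^2e_1(\sigma_1)^2+O(t)\Big).
\end{equation}

For $a\geq2$, let $\Theta_a$ be the diagonal block of $\Theta$ with indices in $I_a$. Let $N_a$ be the matrix with entries $(N_a)_{kj}=\langle[e_1,e_j],e_k\rangle$ for $j,k\in I_a$; it does not depend on $t$. For $j\in I_a$, the bracket $[X_1,X_j]$ differs from $e^{-t\lambda_1/2}[e_1,X_j]$ by a multiple of $e_1$. The Leibniz rule thus gives
\[
\Theta_a=e^{-t\lambda_1/2}\big(\Phi_a^{-1}e_1(\Phi_a)+\Phi_a^{-1}N_a\Phi_a\big).
\]
The entries inside the parentheses may grow exponentially in $t$. However, $\log\det\Phi_a=-t\sigma_a/2$, so
\[
\tr\Theta_a=e^{-t\lambda_1/2}\Big(-\frac t2e_1(\sigma_a)+\tr N_a\Big).
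\]
By the Cauchy--Schwarz inequality, $|\Theta^{\mathrm s}|^2\geq\sum_{a\geq2}(\tr\Theta_a)^2/n_a$. Together with \eqref{square} and \eqref{divterms}, this yields
\[
e^{t\lambda_1}R_t\leq-\frac{t^2}4\Big(3e_1(\sigma_1)^2+\sum_{a\geq2}\frac{e_1(\sigma_a)^2}{n_a}\Big)+O(t).
\]
The expression in parentheses is continuous, and it is positive at $p$ because (D2) fails. Shrinking $U$ finishes the proof.
\end{proof}

\subsection{An exact expansion}

On $M^\circ$ we can compute $R_t$ completely. Decompositions of this type are also familiar from general relativity, see Damour, Henneaux and Nicolai \cite{DHN}.

Near a point of $M^\circ$ the spectral bundles are the eigenbundles, so an adapted frame satisfies $He_i=\ell_ie_i$ with smooth functions $\ell_i$. Put $c_{ij}^k=\langle[e_i,e_j],e_k\rangle$ and $d_i=\Div e_i$.

\begin{lemma}\label{expansion}
We have
\[
R_t=-\frac14\sum_{i,j,k\ \mathrm{distinct}}e^{t(\ell_k-\ell_i-\ell_j)}(c_{ij}^k)^2+\sum_ie^{-t\ell_i}\big(-\alpha_it^2+\beta_it+\gamma_i\big),
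\]
where
\begin{align*}
\alpha_i&=\frac34e_i(\ell_i)^2+\frac14\sum_{j\neq i}e_i(\ell_j)^2,\\
\beta_i&=e_i(e_i(\ell_i))+2d_i\,e_i(\ell_i)+\sum_{j\neq i}c_{ij}^j\,e_i(\ell_j),\\
\gamma_i&=-\frac12\sum_j(c_{ij}^j)^2-\frac12\sum_{j,k}c_{ij}^kc_{ik}^j-2e_i(d_i)-d_i^2 .
\end{align*}
\end{lemma}

\begin{proof}
Let $X_i=e^{-t\ell_i/2}e_i$. For distinct indices,
\[
C_{ij}^k=e^{t(\ell_k-\ell_i-\ell_j)/2}c_{ij}^k,\qquad C_{ij}^j=-C_{ji}^j=e^{-t\ell_i/2}\Big(c_{ij}^j-\frac t2e_i(\ell_j)\Big).
\]
Also $\Div X_i=e^{-t\ell_i/2}\big(d_i-\frac t2e_i(\ell_i)\big)$, so $-2X_i(\Div X_i)-(\Div X_i)^2$ equals
\[
e^{-t\ell_i}\Big(-\frac34t^2e_i(\ell_i)^2+t\big(e_i(e_i(\ell_i))+2d_i\,e_i(\ell_i)\big)-2e_i(d_i)-d_i^2\Big).
\]
Insert these expressions into Lemma~\ref{frame}.
\end{proof}

\section{Degenerate jets}\label{jets}

Using $\nabla$, we identify the bundle of $1$-jets of directions with
\[
J=\Sym_0(TM)\oplus\big(T^*M\otimes\Sym_0(TM)\big),\qquad j^1H=(H,\nabla H).
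\]
By Lemma~\ref{derivatives}, degeneracy at $p$ depends only on $j^1H(p)$. Let $\mathcal D\subset J$ be the set of degenerate jets.

\begin{lemma}\label{closed}
The set $\mathcal D$ is closed.
\end{lemma}

\begin{proof}
Let $\xi\in J$ be a limit of jets $\xi_r\in\mathcal D$, and fix the circles of section~\ref{spectral} for $\xi$. For any direction whose jet at some point is close to $\xi$, these circles define projections $\Pi_a$, bundles $V_a$, tensors $B_{ab}^c$ and functions $\sigma_a$ near that point. We call these objects coarse. As $\Pi_a$ and $\sigma_a$ are smooth functions of $H$, the values of the coarse $V_a$, $B_{ab}^c$ and $d\sigma_a$ depend continuously on the jet.

For large $r$, each coarse bundle is a sum of spectral bundles of $\xi_r$, and the corresponding eigenvalues converge to $\mu_a$ as $r\to\infty$. Suppose that $(a,b,c)$ is dominant for $\xi$. Dominance is a strict inequality, so for large $r$ any three spectral bundles of $\xi_r$ contained in $V_a$, $V_b$ and $V_c$ respectively form a dominant triple. Hence the coarse tensor $B_{ab}^c$ vanishes at $\xi_r$, and in the limit it vanishes at $\xi$.

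If $n_1=1$ for $\xi$, then the coarse $V_1$ is also the first spectral bundle of $\xi_r$, and each coarse $\sigma_a$ is a sum of the corresponding functions of $\xi_r$. So (D2) passes to the limit as well.
\end{proof}

\begin{theorem}\label{codim}
The set $\mathcal D$ is contained in a finite union of submanifolds of $J$, each of codimension at least $\binom n2$.
\end{theorem}

\begin{proof}
Fix the ordered multiplicities $(n_1,\dots,n_m)$. A traceless symmetric endomorphism $A$ with these multiplicities is given by $m-1$ free eigenvalues and a point of a flag manifold of dimension $\sum_{a<b}n_an_b$. As is well known since von Neumann and Wigner \cite{NW}, such $A$ therefore form a submanifold of codimension
\[
\sum_a\binom{n_a+1}2-m .
\]

Choose an adapted basis for $A$ and write $S_{ijk}=\langle S_{e_i}e_j,e_k\rangle$. If $(A,S)$ is degenerate, then (D1) and Lemma~\ref{derivatives} give
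\begin{equation}\label{eq1}
\frac{S_{ijk}}{\mu_b-\mu_c}=\frac{S_{jik}}{\mu_1-\mu_c}\qquad(i\in I_1,\ j\in I_b,\ k\in I_c,\ i<j,\ b<c).
\end{equation}
If $n_1=1$, then (D2) gives in addition
\begin{equation}\label{eq2}
\sum_{j\in I_a}S_{1jj}=0\qquad(2\leq a\leq m).
\end{equation}

The entries $S_{ijk}$ with $j<k$, together with the $S_{ijj}$ with $j\geq2$, are linear coordinates on the space of all $S$. Different equations in \eqref{eq1} and \eqref{eq2} involve disjoint nonempty sets of these coordinates, so the equations are linearly independent. By Lemma~\ref{derivatives} their solution space does not depend on the adapted basis. It thus forms a vector bundle over the manifold of all $A$ with the given multiplicities. Let $\Sigma\subset J$ be its total space.

Put $q=\sum_{1<b<c}n_bn_c$. Let $\delta=1$ if $n_1=1$, and $\delta=0$ otherwise. Counting the equations,
\[
\operatorname{codim}\Sigma=\sum_a\binom{n_a+1}2-m+\binom{n_1}2(n-n_1)+n_1q+\delta(m-1).
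\]
Since $\binom n2=\sum_a\binom{n_a}2+n_1(n-n_1)+q$, we find
\[
\operatorname{codim}\Sigma-\binom n2=(n-m)+\frac{n_1(n_1-3)}2(n-n_1)+(n_1-1)q+\delta(m-1).
\]
For $n_1=1$ the right-hand side is zero. For $n_1=2$ it equals $2-m+q$, which is at least $2-m+\binom{m-1}2=\frac12(m-2)(m-3)\geq0$. For $n_1\geq3$ every summand is nonnegative.
\end{proof}

\section{Main argument}\label{argument}

\subsection{Generic geodesics}

Let $\mathcal Y$ be the set of directions that are degenerate at no point of $M$.

\begin{lemma}\label{generic}
If $d=\dim P<n(n-3)/2$, then the families $(H_s)_{s\in P}$ with all members in $\mathcal Y$ form a $C^1$-open and $C^\infty$-dense set.
\end{lemma}

\begin{proof}
Openness follows from Lemma~\ref{closed} and the compactness of $M\times P$. For density, choose directions $K_1,\dots,K_N$ whose $1$-jets span every fibre of $J$. This is possible because $M$ is compact. Given a family $(H_s)$, the map
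\[
M\times P\times\R^N\to J,\qquad(x,s,y)\mapsto j^1\Big(H_s+\sum_ry_rK_r\Big)(x),
\]
is a submersion. By Theorem~\ref{codim}, the preimage of $\mathcal D$ lies in finitely many submanifolds of dimension at most $n+d+N-\binom n2<N$. Its projection to $\R^N$ is therefore a null set. For $y$ outside this null set, and in particular for arbitrarily small $y$, all the directions $H_s+\sum_r y_rK_r$ belong to $\mathcal Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Theorem~\ref{families}(1)]
Let $H\in\mathcal Y$. The continuous function $\lambda_1$ is negative everywhere, so it is bounded away from zero. Covering $M$ by finitely many of the neighbourhoods from Theorem~\ref{local}, we obtain \eqref{rate}. Theorem~\ref{families}(1) now follows from Lemma~\ref{generic}. For $n\geq4$ we have $n(n-3)/2>0$, so the lemma applies when $P$ is a point. This gives Theorem~\ref{main}.
\end{proof}

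\subsection{Integrability}

\begin{proof}[Proof of Theorem~\ref{integrability}]
By Theorem~\ref{local}, $H$ is degenerate at every point of $M^\circ$. There, condition (D1) is exactly statement (1).

Next use Lemma~\ref{expansion}. At each point of $M^\circ$ we have $\lambda_1<0$ and
\[
e^{t\lambda_1}R_t\leq-t^2\sum_{i\in I_1}\alpha_i+O(t).
\]
By assumption, it follows that $\alpha_i=0$ for all $i\in I_1$. Thus $e_i(\ell_j)=0$ for all $i\in I_1$ and all $j$, which is (2).

These derivatives vanish identically, so $\beta_i=0$ for $i\in I_1$ as well. Together with (1), this shows that $L=\lim_{t\to\infty}e^{t\lambda_1}R_t$ exists pointwise and equals
\begin{equation}\label{limit}
L=\sum_{i\in I_1}\gamma_i-\frac14\sum_{\substack{i,j,k\ \mathrm{distinct}\\ \ell_k=\ell_i+\ell_j-\lambda_1}}(c_{ij}^k)^2 .
\end{equation}
Our assumption forces $L\geq0$.

For $i\in I_1$, statement (1) says that $c_{ij}^k=0$ whenever $\ell_k>\ell_j$. Hence $c_{ij}^kc_{ik}^j=0$ unless $j$ and $k$ lie in the same set $I_b$. In the last sum of \eqref{limit}, keep only the terms in which one of the lower indices lies in $I_1$. We obtain
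\begin{align*}
L\leq{}&-\sum_{i,j,k\in I_1}\Big(\frac14(c_{ij}^k)^2+\frac12c_{ij}^kc_{ik}^j\Big)-\sum_{i\in I_1}\big(2e_i(d_i)+d_i^2\big)\\
&-\frac14\sum_{i\in I_1}\sum_{b\geq2}\sum_{j,k\in I_b}\big(c_{ij}^k+c_{ik}^j\big)^2 .
\end{align*}

Let $\Div^F$ be the divergence on a leaf $F$. For sections $X$ of $E_1$, the difference $\Div^FX-\Div X$ is tensorial, so it equals $\langle W,X\rangle$ for a section $W=\sum_{i\in I_1}w_ie_i$ of $E_1$. Put $f_i=\Div^Fe_i=d_i+w_i$. By Lemma~\ref{frame} applied to $F$, the first sum above, with its sign, equals $R^F+\sum_{i\in I_1}(2e_i(f_i)+f_i^2)$. Therefore
\[
0\leq L\leq R^F+\sum_{i\in I_1}\big(2e_i(w_i)+2f_iw_i-w_i^2\big)=R^F+2\Div^FW-|W|^2 .
\]
Multiplying by $\varphi^2$ and integrating by parts over $F$ gives
\[
\int_F\big(4|\nabla\varphi|^2+R^F\varphi^2\big)\geq\int_F|2\nabla\varphi+\varphi W|^2\geq0 .
\]
This proves (3).
\end{proof}

\begin{remark}
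Conversely, if (1) and (2) hold, then \eqref{limit} is valid, and $R_t(x)\to+\infty$ at every $x\in M^\circ$ with $L(x)>0$.
\end{remark}

\begin{example}\label{heisenberg}
Let $M$ be the product of the unit sphere $S^2$ and a compact quotient of the Heisenberg group. Give the second factor a left-invariant orthonormal frame $X,Y,Z$ with $[X,Y]=Z$ central. Let $H$ have the eigenvalue $-4$ on $TS^2$, the eigenvalue $1$ on $X$ and $Y$, and the eigenvalue $6$ on $Z$. Then
\[
R_t=2e^{4t}-\tfrac12e^{(6-1-1)t}=\tfrac32e^{4t}\to+\infty .
\]
Here $[E_2,E_2]$ has a nonzero component in $E_3$, and $\lambda_3=2\lambda_2-\lambda_1$. So equality occurs in Theorem~\ref{integrability}(1), and neither $E_2$ nor $E_1\oplus E_2$ has to be integrable.
\end{example}

\subsection{Necessity of the dimension assumption}

It remains to show that the bound on $d$ is sharp. We construct a family that meets $\mathcal D$ transversally at a point where the term $\beta_1t$ in Lemma~\ref{expansion} is positive.

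\begin{proof}[Proof of Theorem~\ref{families}(2)]
Put $N=\binom n2$, so that $n\leq N\leq n+d$. Consider a direction near a point where its eigenvalues are simple and satisfy
\begin{equation}\label{cluster}
\ell_1<\dots<\ell_n,\qquad\ell_n-\ell_1<2(\ell_2-\ell_1).
\end{equation}
In an adapted frame, define
\[
\Psi=\Big((c_{1j}^k)_{2\leq j<k\leq n},\ (e_1(\ell_j))_{2\leq j\leq n}\Big)\in\R^N .
\]
By \eqref{cluster}, distinct indices satisfy $\ell_k-\ell_i-\ell_j<-\ell_1$ unless one of $i,j$ equals $1$ and the other is smaller than $k$. Since $\sum_j\ell_j=0$, Lemma~\ref{expansion} shows that at every zero of $\Psi$,
\[
R_t=e^{-t\ell_1}\big(t\,e_1(e_1(\ell_1))+O(1)\big).
\]
Thus $R_t\to+\infty$ at every zero of $\Psi$ where $e_1(e_1(\ell_1))>0$.

For a family, we regard $\Psi$ as a function of $(x,s)$. It suffices to find one family and one point $(p,s_0)$ at which \eqref{cluster} holds, $\Psi=0$, $d\Psi$ is surjective and $e_1(e_1(\ell_1))>0$. Indeed, for any $C^2$-close family, the function $\Psi$ is $C^1$-close near $(p,s_0)$. It therefore has a nearby zero, and the strict inequalities persist there.

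Choose a direction $H^0$ that satisfies \eqref{cluster} at $p$ and has $(\nabla H^0)_p=0$. Take coordinates $x_1,\dots,x_n$ on $M$ centred at $p$ with $\partial_i=e_i$ at $p$, and coordinates $x_{n+1},\dots,x_{n+d}$ on $P$ centred at $s_0$. The space
\[
\mathcal W=\{A\in\Sym_0(T_pM):Ae_1\in\R e_1\}
\]
has dimension $N$, and
\[
\Lambda(A)=\Big(\Big(\frac{\langle Ae_j,e_k\rangle}{\ell_j-\ell_k}\Big)_{2\leq j<k\leq n},\ \big(\langle Ae_j,e_j\rangle\big)_{2\leq j\leq n}\Big)
\]
defines an isomorphism $\Lambda:\mathcal W\to\R^N$. Choose a basis $A_1,\dots,A_N$ of $\mathcal W$ with $\langle A_1e_1,e_1\rangle>0$, and extend it to local sections of $\Sym_0(TM)$. With a cut-off function $\chi$ equal to one near $(p,s_0)$, and with $\rho>0$, set
\[
H_s=H^0+\rho\,\chi\,x_1\sum_{r=1}^Nx_rA_r .
\]

Write $S_{ijk}=\langle(\nabla_{e_i}H_s)e_j,e_k\rangle$ in the eigenframe of $H_s$. By Lemma~\ref{derivatives}, near $(p,s_0)$ we have
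\[
c_{1j}^k=\frac{S_{1jk}}{\ell_j-\ell_k}-\frac{S_{j1k}}{\ell_1-\ell_k}\quad(2\leq j<k),\qquad e_1(\ell_j)=S_{1jj}\quad(1\leq j\leq n).
\]
At $(p,s_0)$ we have $H_s=H^0$ and $\nabla H_s=0$. So $\Psi=0$ there, and derivatives of the eigenvalues and of the eigenframe do not contribute to $d\Psi$. For $r\leq N$, the added term contributes $\rho(\delta_{i1}A_r+\delta_{r1}A_i)$ to the derivative of $\nabla_{e_i}H_s$ along $\partial_r$. Since $\langle A_ie_1,e_k\rangle=0$ for $k\geq2$, it follows that at $(p,s_0)$
\[
\partial_r\Psi=\rho(1+\delta_{r1})\Lambda(A_r)+v_r,\qquad e_1(e_1(\ell_1))=2\rho\langle A_1e_1,e_1\rangle+v_0,
\]
where $v_1,\dots,v_N\in\R^N$ and $v_0\in\R$ do not depend on $\rho$. For large $\rho$, the vectors $\partial_1\Psi,\dots,\partial_N\Psi$ form a basis of $\R^N$, and $e_1(e_1(\ell_1))>0$. This is the required family.
\end{proof}

\begin{thebibliography}{BWZ04}

\bibitem[Aub70]{Aubin}
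T.~Aubin, \textit{M\'etriques riemanniennes et courbure}, J. Differential Geometry \textbf{4} (1970), 383--424.

\bibitem[BBC24]{BBC}
C.~B\"ohm, T.~Buttsworth and B.~Clarke, \textit{Scalar curvature along Ebin geodesics}, J. Reine Angew. Math. (2024); arXiv:2307.15788.

\bibitem[BWZ04]{BWZ}
C.~B\"ohm, M.~Wang and W.~Ziller, \textit{A variational approach for compact homogeneous Einstein manifolds}, Geom. Funct. Anal. \textbf{14} (2004), 681--733.

\bibitem[DHN03]{DHN}
T.~Damour, M.~Henneaux and H.~Nicolai, \textit{Cosmological billiards}, Classical Quantum Gravity \textbf{20} (2003), R145--R200.

\bibitem[Ebi70]{Ebin}
D.~G. Ebin, \textit{The manifold of Riemannian metrics}, in: Global Analysis, Proc. Sympos. Pure Math. \textbf{15}, Amer. Math. Soc., 1970, 11--40.

\bibitem[FG89]{FG}
D.~S. Freed and D.~Groisser, \textit{The basic geometry of the manifold of Riemannian metrics and of its quotient by the diffeomorphism group}, Michigan Math. J. \textbf{36} (1989), 323--344.

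\bibitem[NW29]{NW}
J.~von Neumann and E.~Wigner, \textit{\"Uber das Verhalten von Eigenwerten bei adiabatischen Prozessen}, Physikalische Zeitschrift \textbf{30} (1929), 467--470.

\end{thebibliography}

\end{document}
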